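\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Generic uniqueness for sound-hard and electromagnetic gratings
at all frequencies and angles, including Wood anomalies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the uniqueness conjecture for the Neumann problem of
scattering by a periodic surface, and the same question for Maxwell's
equations. We show that, for all smooth doubly periodic profiles outside a set
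of codimension at least two, electromagnetic scattering by a perfect conductor
or by a lossless dielectric layer is uniquely solvable at \emph{every}
frequency and \emph{every} angle of incidence, Wood anomalies included. In
particular, a generic structure of either kind has no bound states in the
continuum. The same conclusion holds, outside a set of codimension at least
one, for sound-hard gratings in two dimensions. Doubly periodic sound-hard
surfaces behave differently. For a generic surface, uniqueness fails for at
most finitely many incident waves in the entire spectrum, none of them at a
Wood anomaly. These exceptions cannot be removed: for every $\ell$ there is an
open set of arbitrarily shallow surfaces each of which has at least $\ell$ of
them. No simplicity or non-degeneracy of modes is assumed, and the uniqueness
theorems place no restriction on the height or slope of the surface.

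\medskip
\noindent\textbf{Keywords}: scattering, diffraction grating, uniqueness,
Neumann problem, Maxwell equations, Wood anomaly, bound state in the continuum
\end{abstract}

\section{Introduction}

This work addresses a question left open by Bruno, Shipman, Turc and
Venakides~\cite{BSTV}. By means of a shifted Green function, those authors
proved that scattering by a smooth doubly periodic Dirichlet surface
$z=f(x)$ is uniquely solvable even at Wood frequencies, where a Rayleigh wave
grazes the surface. Their analysis of the Neumann problem has to take
uniqueness as a hypothesis, and they record the conjecture, with reference
to~\cite{Kirsch,BD}, that the hypothesis always holds. We determine to what
extent it holds for a generic surface, and we also treat perfectly conducting
and dielectric gratings under the full Maxwell system.

The conjecture cannot be true for all surfaces. Sound-hard gratings guide
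surface waves~\cite{LM}, and such a wave becomes a homogeneous solution at a
real angle of incidence once the period is replaced by a suitable multiple.
Mirror symmetry also produces trapped modes~\cite{ELV,BS}, and further modes
have been computed for symmetric arrays~\cite{PE}. These examples rest on extra
symmetries, and they do not tell us what happens for a typical grating. On the
positive side, the classical theory for lossless doubly periodic structures
gives unique solvability, for a fixed incidence, except at a discrete set of
frequencies~\cite{Dobson,Bao}. Uniqueness at all frequencies is known under
non-trapping conditions on the permittivity~\cite{LN}, and at an exceptional
frequency a solution can be selected by limiting absorption~\cite{HKZ}.

The homogeneous solutions in question are known in optics as bound states in
the continuum, and their scarcity is commonly explained by counting
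parameters~\cite{Zhen,AYLL,Bykov,Krasnok}. Closest to the present work is a
formula proposed by Abdrabou, Yuan, Lu and Lu~\cite[eq.~(7)]{AYLL}. For a
structure without symmetry, with $d$ periodic directions and $N$ open radiation
channels, it predicts codimension $2N-d$, or $N$ for a standing wave. The
formula is put forward for a simple mode for which a certain matrix of coupling
integrals is invertible. Rigorous results of this type~\cite{AHM,LZ} describe
the neighborhood of a given mode, under hypotheses on that mode. A uniqueness
theorem for the whole spectrum cannot make such hypotheses. It must account for
multiple modes, for modes whose coupling integrals are dependent, and for modes
at Wood anomalies, which need not decay.

Theorem~\ref{thm:codim} below establishes the predicted codimensions, as lower
bounds, for all modes. Our main result, Theorem~\ref{thm:main}, is derived from
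it. For a generic profile, in the sense of both category and measure, the two
electromagnetic problems and the two-dimensional Neumann problem are uniquely
solvable for all incident plane waves, while the doubly periodic Neumann
problem is uniquely solvable for all but finitely many.
Theorem~\ref{thm:open} shows that the last statement is optimal. Thus the
Neumann conjecture is generically true in two dimensions, but in three
dimensions it is false on an open set of surfaces.

The chief difficulty is the independence of the coupling integrals. A
dependence amounts to one real equation on the surface relating two complex
fields, which is too little for unique continuation. We vary the surface a
second time. Outside a set of infinite codimension, the variation of such an
equation must be an operator of finite rank. It is also pseudodifferential, so
its symbol vanishes, and this provides further equations. The device is Henry's
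method of rapidly oscillating perturbations~\cite{Henry}, which builds on the
transversality approach of Uhlenbeck~\cite{Uhl}. For Maxwell's equations the
leading symbol does not suffice, and the decisive information comes from a
commutator one order lower.

Section~\ref{sec:prelim} sets up the three scattering problems.
Section~\ref{sec:fields} reduces them to finite dimensions in a way that is
smooth across Wood anomalies, and computes the necessary variations. The
uniqueness theorems are proved in Section~\ref{sec:unique}, with the help of a
lemma on projections given in Appendix~\ref{app}. The open sets of
counterexamples are constructed in Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

Let $d\in\{1,2\}$, let $\Lambda\subset\RR^d$ be a lattice, and put
$\TT=\RR^d/\Lambda$ and $\Lambda^*=\{m: m\cdot\Lambda\subset2\pi\ZZ\}$. A
\emph{profile} is an element $f$ of the Fr\'echet space
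$\PP=C^\infty(\TT;\RR)$. It defines the surface
$\Gamma=\{(x,z):z=f(x)\}$, with upward unit normal $n$. The vertical unit
vector is $e_z$, and $n_z=n\cdot e_z$. Functions on $\Gamma$ are regarded as
functions of $x$. We write $F_n$ and $F_T$ for the normal component and the
tangential part of a vector $F$. Dot products are bilinear. For $d=2$ we set
$F\wedge G=n\cdot(F\times G)$ and $\curl_\Gamma F_T=n\cdot\curl F$.

Given a wavenumber $k>0$, we consider three problems.
\begin{itemize}
\item[(H)] \emph{Sound-hard surface} ($d=1,2$): $\Delta u+k^2u=0$ above
$\Gamma$, and $\partial_nu=0$ on $\Gamma$.
\item[(C)] \emph{Perfect conductor} ($d=2$): the pair $u=(E,H)$ satisfies
\begin{equation}\label{maxwell}
\curl E=ikH,\qquad \curl H=-ik\eps E
\end{equation}
with $\eps=1$ above $\Gamma$, and $E_T=0$ (hence $H_n=0$) on $\Gamma$.
\item[(D)] \emph{Dielectric layer} ($d=2$): $u=(E,H)$
satisfies~\eqref{maxwell} with $\eps=1$ above $\Gamma$, $\eps=\eps_1$ for
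$0<z<f(x)$, and $\eps=\eps_2$ for $z<0$. The parts $E_T$ and $H_T$ (hence also
$\eps E_n$ and $H_n$) are continuous across both interfaces.
\end{itemize}
In (D) the constants $\eps_1,\eps_2>0$ are fixed, $\eps_1\neq1$, and only
profiles $f>0$ are admitted. Traces on $\Gamma$ are taken from above, and
$[\,\cdot\,]$ is the upper trace minus the lower one. The number of
polarizations is $\nu=1$ in (H) and $\nu=2$ in (C) and (D).

A \emph{field} is a solution that is smooth up to the boundary of each
homogeneous region and such that $e^{-i\alpha\cdot x}u$ is $\Lambda$-periodic,
where $\alpha\in\RR^d$ is the Bloch wave-vector. The time-reversed field
$u^*=\bar u$, or $u^*=(\bar E,-\bar H)$, has wave-vector $-\alpha$. We use
unique continuation in the following form: a solution vanishes identically if
$u$ and $\partial_nu$ (or $E_T$ and $H_T$, or $E$ and $\partial_nE$) vanish on
an open piece of $\Gamma$. Indeed, its extension by zero across that piece
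solves the Helmholtz equation and is therefore analytic.

For $z>\max f$ a field has an expansion
\[
u=\sum_{m\in\Lambda^*}u_m(z)\,e^{i(\alpha+m)\cdot x},
\]
whose terms are called \emph{orders}. Let
$\gamma_m=(k^2-|\alpha+m|^2)^{1/2}$, with $\re\gamma_m,\im\gamma_m\geq0$. An
order is propagating, grazing or evanescent according as $\gamma_m^2$ is
positive, zero or negative, and $(k,\alpha)$ is a \emph{Wood anomaly} if some
order is grazing. An order is \emph{outgoing} if $e^{-i\gamma_mz}u_m(z)$ is
constant, and \emph{absent} if $u_m=0$. The differential equation for $u_m$ has
a $2\nu$-dimensional solution space. The outgoing solutions form a
$\nu$-dimensional subspace, even when $\gamma_m=0$; for Maxwell's equations
they are parametrized by the electric amplitudes $A$ with
$(\alpha+m,\gamma_m)\cdot A=0$. In (D) the half-space $z<0$ carries a second
family of orders, defined in the same way with $\eps_2k^2$ and $-z$ in place of
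$k^2$ and $z$. Sums and sets of orders then include both families.

Given an incident plane wave with wave-vector $(\alpha,-\gamma_0)$, where
$|\alpha|<k$, the \emph{scattering problem} asks for a field all of whose
orders are outgoing once the incident wave is subtracted above $\Gamma$. A
\emph{mode} is a non-zero field all of whose orders are outgoing. Uniqueness
thus fails exactly when a mode exists.

Fix $b>\max|f|$. An order is determined by its Cauchy data
$(p_m,q_m)\in\CC^\nu\times\CC^\nu$. In (H) these are $u_m(b)$ and
$-iu_m'(b)$. In (C) and (D) they are the horizontal parts of $E_m(b)$ and
$H_m(b)\times e_z$, with $-b$ and $-e_z$ used for the lower orders. By the
divergence theorem, the flux
\begin{equation}\label{flux}
\langle u,w\rangle=\sum_m\Big(p_m(u)\cdot\overline{q_m(w)}
+q_m(u)\cdot\overline{p_m(w)}\Big)
\end{equation}
vanishes for any two fields with the same $(f,k,\alpha)$. An evanescent order
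that is outgoing in both $u$ and $w$ contributes nothing to the sum. A non-zero
outgoing order contributes zero to $\langle u,u\rangle$ if it is grazing, and a
positive amount if it is propagating. Hence \emph{the propagating orders of a
mode are absent}.

It remains to say what is meant by a generic profile. Let $\PP_L$ be the space
of real trigonometric polynomials with frequencies $|m|\leq L$. A subset of
$\PP$ has \emph{codimension at least $r$} if it is covered by countably many
closed sets $X_j$ such that, for each $j$ and all sufficiently large $L$,
\begin{equation}\label{codim}
\dim_{\rm Hausdorff}\big(X_j\cap(f+\PP_L)\big)\leq\dim\PP_L-r
\qquad\text{for every }f\in\PP.
\end{equation}
The codimension is infinite if this holds for every $r$. These properties are
preserved under countable unions. A set of codimension at least one is meagre,
since the $X_j$ have no interior. By Fubini's theorem it also has probability
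zero for any random smooth Fourier series whose real coefficients are
independent and have densities.

\section{Quasi-periodic fields at and around Wood frequencies}
\label{sec:fields}

\subsection{Reduction to finite dimensions}

The radiation condition is not smooth in $(k,\alpha)$ at a Wood anomaly. We
therefore impose it only on the high orders, and prescribe impedance data for
the others. The augmented scattering matrix of Kamotskii and
Nazarov~\cite{KN} is based on a similar idea.

\begin{Lemma}\label{lem:chart}
Let $(f_0,k_0,\alpha_0)$ and $b>\max|f_0|$ be given. Let $J$ be the set of
orders with $|\alpha_0+m|\leq R$, and let $M=\nu\,\#J$. If $R$ is large enough,
there is an open neighborhood $W$ of $(f_0,k_0,\alpha_0)$ on which the orders
outside $J$ are evanescent and the following holds. For each $a\in\CC^M$ there
is exactly one field $u=u(f,k,\alpha;a)$ whose orders outside $J$ are outgoing
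and for which
\begin{equation}\label{imped}
p_m+q_m=a_m\qquad(m\in J).
\end{equation}
After $\Gamma$ is flattened, this field and all its spatial derivatives depend
smoothly on $(f,k,\alpha)\in W$.
\end{Lemma}

\begin{proof}
Truncate the domain at $z=b$, and in (D) also at $z=-b$. Primes will denote
outward derivatives on these planes. Consider first the scalar equation
$\Delta\phi+k^2\eps\phi=0$, with $\eps=1$ in (H), under the conditions
\begin{equation}\label{top}
\phi_m'=i\gamma_m\phi_m\quad(m\notin J),\qquad
\phi_m-i\phi_m'=a_m\quad(m\in J)
\end{equation}
on the planes. We impose the Neumann condition on $\Gamma$ in case (H), the
Dirichlet condition in case (C), and continuity of $\phi$ and $\partial_n\phi$
across the interfaces in case (D). Since $i\gamma_m=-|m|+O(1)$, this problem
is a compact perturbation of the coercive problem associated with the form
$\int(|\nabla\phi|^2+|\phi|^2)+|\TT|\sum|m||\phi_m|^2$. By elliptic regularity
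it is Fredholm of index zero on (piecewise) $H^s$ for each $s\geq3$.

If $a=0$, the vanishing of the flux gives $\sum_{m\in J}|p_m|^2=0$. The null
space therefore consists of the outgoing solutions in which the orders of $J$
are absent. These finite-dimensional spaces decrease as $R$ grows, and their
intersection is trivial by unique continuation. Hence they are trivial for
large $R$, and the problem is then invertible. This gives existence and
uniqueness at $(f_0,k_0,\alpha_0)$ in case (H).

For Maxwell's equations take $F=E$ in (C) and $F=H$ in (D), define the other
field from $\curl F$ by~\eqref{maxwell}, and put $\phi=\eps^{-1}\dv F$. We
solve $\Delta F+k^2\eps F=0$ in each region, subject to
\[
F_T=0,\quad\phi=0\quad\text{in (C)},\qquad
[F]=0,\quad[\eps^{-1}(\curl F)_T]=0,\quad[\phi]=0\quad\text{in (D)}.
\]
On the planes we require $F_m'=i\gamma_mF_m$ for $m\notin J$. For $m\in J$ we
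require~\eqref{imped} and $\phi_m-i\phi_m'=0$.

This problem is also Fredholm of index zero. The conditions for $m\in J$ are a
finite-rank modification. In (C) the conditions on $\Gamma$ reduce, up to
lower-order terms, to prescribing $F_T$ and $n\cdot\partial_nF$, which is the
variational problem for $\int|\nabla F|^2$. In (D) the interface conditions are
elliptic, being the natural ones for
$\int\eps^{-1}(|\curl F|^2+|\dv F|^2)$, which controls $\int|\nabla F|^2$ on
compactly supported $H^1$ fields. Deforming $\eps_1$ and $\eps_2$ to $1$ in
these conditions leads to three copies of the scalar problem.

For any solution $F$, the function $\phi$ solves the scalar problem with zero
data. In (D), the continuity of $\partial_n\phi$ follows from
$\nabla\phi=-k^2F+\curl(\eps^{-1}\curl F)$. So $\phi=0$ for large $R$, and the
solutions $F$ correspond exactly to the fields in the statement. The flux
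argument again shows that the null space is trivial for large $R$.

Finally, remove the factor $e^{i\alpha\cdot x}$ and flatten $\Gamma$ by a
vertical stretching of each region. The operators then act between fixed spaces
and depend smoothly on $(f,k,\alpha)$. They are invertible on a neighborhood
$W$ for $s=3$, hence for every $s$ by elliptic regularity, and their inverses
are smooth.
\end{proof}

We call $W$, together with $J$ and $b$, a \emph{chart}. For
$(f,k,\alpha)\in W$ we denote by $S$ the $M$-dimensional space of the fields
$u(f,k,\alpha;a)$. It contains all modes. The map
$\mathsf Cu=(p_m,q_m)_{m\in J}\in\CC^{2M}$ is injective on $S$.

\begin{Lemma}\label{lem:exist}
If $|\alpha|<k$ and there is no mode, then the scattering problem has exactly
one solution.
\end{Lemma}

\begin{proof}
The space $\mathsf C(S)$ and the space of outgoing Cauchy data both have
dimension $M$, and they intersect trivially. The Cauchy data of the incident
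wave are therefore, in exactly one way, the difference of an element of the
first and an element of the second.
\end{proof}

\subsection{Variation of the surface}

Consider a smooth family of fields for the profiles $f+th$, with $k$ and
$\alpha$ fixed. Let $\dot u$ be its derivative at $t=0$ at a fixed point of
space; it solves the same differential equations as $u$. For a quantity on
$\Gamma$, let $\delta$ denote the derivative at fixed $x$. Put $\eta=n_zh$, so
that $\eta\,ds=h\,dx$. Then
\begin{equation}\label{delta}
\delta(F|_\Gamma)=\dot F+h\,\partial_zF,\qquad
\delta n=-n_z\nabla_\Gamma h.
\end{equation}
Differentiation of $\partial_zu-\nabla f\cdot\nabla_xu=0$ gives, in (H),
\begin{equation}\label{varH}
\partial_n\dot u=\dv_\Gamma(\eta\nabla_\Gamma u)+k^2\eta u.
\end{equation}
The condition $F_T=0$ reads $F_x+F_z\nabla f=0$ in horizontal and vertical
components, and its derivative is
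$\dot F_T=-\nabla_\Gamma(\eta F_n)+\eta\,n\times\curl F$. We apply this to $E$
in (C) and to $[E]$ and $[H]$ in (D). The normal components follow by taking
$\curl_\Gamma$ and using $\curl_\Gamma(n\times F)=\dv_\Gamma F_T$. In (C) the
result is
\begin{equation}\label{varC}
\dot E_T=-\nabla_\Gamma(\eta E_n)+ik\eta\,n\times H,\qquad
\dot H_n=\dv_\Gamma(\eta H),
\end{equation}
and in (D) it is
\begin{equation}\label{varD}
\begin{aligned}
{}[\dot E_T]&=-(1-\eps_1^{-1})\nabla_\Gamma(\eta E_n),&
[\eps\dot E_n]&=(1-\eps_1)\dv_\Gamma(\eta E_T),\\
[\dot H_T]&=-ik(1-\eps_1)\,\eta\,n\times E,& [\dot H_n]&=0.
\end{aligned}
\end{equation}

From here on $w$ denotes a second field, written $w=(E',H')$ in the
electromagnetic cases. On $\Gamma$ we define
\[
B(u,w)=\begin{cases}
\nabla u\cdot\nabla\bar w-k^2u\bar w&\text{in (H)},\\
E\cdot\bar E'-H\cdot\bar H'&\text{in (C)},\\
E_T\cdot\bar E'_T+\eps_1^{-1}E_n\bar E'_n&\text{in (D)}.
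\end{cases}
\]

\begin{Lemma}[Hadamard formula]\label{lem:had}
For every field $w$ with the same $(f,k,\alpha)$ as $u$,
\begin{equation}\label{had}
\langle\dot u,w\rangle=\frac{i\mu}{|\TT|}\int_\TT h\,B(u,w)\,dx,
\end{equation}
where $\mu=1$ in {\rm(H)}, $\mu=k$ in {\rm(C)}, and $\mu=k(\eps_1-1)$ in
{\rm(D)}.
\end{Lemma}

\begin{proof}
By the divergence theorem, $|\TT|\langle\dot u,w\rangle$ is the integral over a
period of $\Gamma$ of
\[
-i\,\bar w\,\partial_n\dot u,\qquad \dot E_T\wedge\bar H',\qquad
[\dot E_T]\wedge\bar H'+\bar E'\wedge[\dot H_T],
\]
respectively. Insert~\eqref{varH}--\eqref{varD} and integrate by parts, using
$\curl_\Gamma\bar H'_T=ik\bar E_n'$ and $(n\times F)\wedge G=-F_T\cdot G_T$.
\end{proof}

\subsection{Symbols of the variations}

Now let $u=u(f,k,\alpha;a)$ with $a$ fixed. Variations are then linear in
$\eta$, and we extend them to complex $\eta$ by linearity. The sign $\equiv$
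means equality up to an operator of finite rank applied to $\eta$. We say that
an operator has \emph{order $r$ and symbol $\sigma$} if, up to finite rank, it
is a classical pseudodifferential operator of order at most $r$ whose symbol
has the term $\sigma$ in degree $r$. If such an operator has finite rank when
localized to an open set, then $\sigma=0$ over that set, because a
pseudodifferential operator that is compact from $H^r$ to $L^2$ has no symbol
of degree $r$.

For a real tangent vector $\xi\neq0$ let $e_1=\xi/|\xi|$ and, if $d=2$,
$e_2=n\times e_1$. The subscripts $1,2$ on a vector denote its components along
$e_1,e_2$. In (D) we put $c=(1-\eps_1)/(1+\eps_1)$, so that $0<|c|<1$.

\begin{Lemma}\label{lem:symbols}
The traces of $\dot u$ on $\Gamma$ have the following form.
\begin{itemize}
\item[\rm(H)] The operator $\eta\mapsto\dot u$ has order $0$ and symbol
$-i\,e_1\cdot\nabla u$.
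\item[\rm(C)] The operator $\eta\mapsto\dot E_n$ has order $1$ and symbol
$|\xi|E_n$, and
\begin{equation}\label{symC}
\dot H_T\equiv P\dv_\Gamma(\eta H)+P'(\eta E_n)+P''(\eta H).
\end{equation}
Here $P$ and $P'$ have order $0$ and symbols $-ie_1$ and $-ke_2$, and $P''$ has
order $-1$.
\item[\rm(D)] $\dot E\equiv T(\eta E)$, where $T$ has order $1$ and its symbol
maps $E$ to
\begin{equation}\label{symD}
c\,\big\{(\xi\cdot E)e_1-|\xi|E_nn\big\}+ic\,\big\{E_n\xi+(\xi\cdot E)n\big\}.
\end{equation}
\end{itemize}
The same statements hold for $u^*$. The complete symbols of $P$, $P'$, $P''$
and $T$ depend neither on the field nor on its Bloch wave-vector.
\end{Lemma}

\begin{proof}
Let $\phi$ be a quasi-periodic Helmholtz solution in one of the homogeneous
regions. If the region is unbounded, assume that the orders outside $J$ are
outgoing. The Poisson parametrix for the Dirichlet
problem~\cite[Ch.~7, \S\S11--12]{Taylor} provides a classical
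pseudodifferential operator $\mathcal N$ on the boundary of the region, with
principal symbol $|\xi|$, such that the outward normal derivative of $\phi$
equals $\mathcal N\phi$ modulo a fixed finite-dimensional space. Indeed, the
Dirichlet problem is Fredholm, so the smoothing error of the parametrix can be
removed up to an element of its null space. The complete symbol of
$\mathcal N$ is determined locally by the boundary and the wavenumber. In (H)
we have $\mathcal N\dot u\equiv-\partial_n\dot u$, and the claim follows
from~\eqref{varH}.

For Maxwell's equations we apply this to the Cartesian components of
$F=\dot E$ and $F=\dot H$. The identity
$0=\dv F=\dv_\Gamma F_T+(\dv_\Gamma n)F_n+n\cdot\partial_nF$
and~\eqref{maxwell} give, on the upper ($+$) or lower ($-$) side of a surface,
\begin{equation}\label{system}
\mathcal AF_n\equiv\pm\mathcal DF_T,\qquad
\curl_\Gamma\dot E_T=ik\dot H_n,\qquad
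\curl_\Gamma\dot H_T=-ik\eps\dot E_n.
\end{equation}
Here $\mathcal A$ and $\mathcal D$ have order $1$ and symbols $|\xi|$ and
$i\xi\cdot{}$. (In the layer they include smoothing terms that couple its two
faces.)

In (C), the relation $\mathcal A\dot E_n\equiv\mathcal D\dot E_T$
and~\eqref{varC} express $\dot E_n$ as an operator with symbol $|\xi|$ applied
to $\eta E_n$, plus an operator of order $0$ applied to $\eta H$. The system
$\mathcal D\dot H_T\equiv\mathcal A\dot H_n$,
$\curl_\Gamma\dot H_T=-ik\dot E_n$ is elliptic for $\dot H_T$. At the level of
principal symbols its solution is
$-ie_1\dot H_n-k|\xi|^{-1}e_2\dot E_n$. This proves~\eqref{symC}.

In (D), consider the equations~\eqref{system} on both sides of both interfaces,
reduced to order zero by $(1-\Delta_\Gamma)^{-1/2}$. Add the jump
relations~\eqref{varD}, and zero jumps at $z=0$. At the level of principal
symbols, \eqref{system} says that $F^\pm=(i\xi\mp|\xi|n)t_\pm$ for some scalars
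$t_\pm$. Zero jumps force $t_+=t_-$ together with the vanishing of a positive
combination of $t_+$ and $t_-$. The system therefore has an injective principal
symbol, and so a left inverse of order $0$ up to finite rank. Its right-hand
side is a first-order differential operator applied to $\eta E$, which shows
that $\dot E\equiv T(\eta E)$. For $F=\dot E$ the leading terms
of~\eqref{varD} read
\[
t_+-t_-=-(1-\eps_1^{-1})E_n,\qquad t_++\eps_1t_-=-i(1-\eps_1)E_1.
\]
Hence $t_+=c(E_n-iE_1)$, which is~\eqref{symD}.

The argument applies equally to $u^*$. All the symbol constructions are local,
and none involves~$\alpha$.
\end{proof}

\section{Unique solvability for generic surfaces}\label{sec:unique}

\subsection{Regular profiles}

Fix a countable family of charts that covers all triples $(f,k,\alpha)$. We
arrange that each triple with $2\alpha\in\Lambda^*$ lies in a chart with
$\alpha_0=\alpha$. Fix also a countable base of small open balls
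$O\subset\TT$. For $u=u(f,k,\alpha;a)$ and $w=u(f,k,\alpha;a')$, let $Q$ stand
for any of the following functions on $\Gamma$:
\[
\begin{array}{ll}
\re B(u,w)&\text{in all cases};\\[2pt]
H\wedge H',\quad H\wedge\bar H&\text{in (C)};\\[2pt]
E,\quad E_n,\quad n\times E,\quad\re(E_n\bar E_n'),\quad E\times E',\quad
E\times\bar E&\text{in (D)}.
\end{array}
\]
We call a profile $f$ \emph{regular} if, for every choice of the chart and of
$k,\alpha,a,a',Q$ and $O$,
\begin{equation}\label{regular}
Q=0\text{ on }O\quad\Longrightarrow\quad
h\mapsto\delta Q|_O\text{ has finite rank}.
\end{equation}
For a regular profile, then, the symbol of $\delta Q$ vanishes over any open
set on which $Q$ vanishes.

\begin{Lemma}\label{lem:regular}
The profiles that are not regular form a set of infinite codimension.
\end{Lemma}

\begin{proof}
Fix the chart, $Q$ and $O$. The variable $y=(k,\alpha,a,a')$ has dimension
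$s=d+1+4M$. Suppose that~\eqref{regular} fails at $(f,y)$, and let $r$ be any
integer. The values of $Q$ at finitely many suitable points of a fixed
countable dense subset of $O$ define a map $\Phi$ that vanishes at $(f,y)$ and
for which $\delta\Phi$ has rank at least $r$ there. There are countably many
such maps, so Lemma~\ref{lem:proj} gives codimension at least $r-s$.
\end{proof}

The next two lemmas concern Maxwell's equations only.

\begin{Lemma}\label{lem:nonzero}
In case {\rm(D)}, let $f$ be regular and $0\neq u\in S$. Then neither $E_n$ nor
$E_T$ vanishes on a non-empty open subset of $\Gamma$.
\end{Lemma}

\begin{proof}
By~\eqref{delta} and~\eqref{symD}, $\delta E_n$ has order $1$ and symbol
\begin{equation}\label{symEn}
|\xi|\,\{-cE_n+i(c-1)E_1\}.
\end{equation}
Hence $E_n=0$ on $O$ implies $E_T=0$ on $O$. Conversely, if $E_T=0$ on $O$,
the symbol of $\delta(n\times E)$ there is $i(1+c)E_n\,n\times\xi$, so that
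$E_n=0$. In either case $E=0$ on $O$. For $\eta$ supported in $O$ we then have
$\delta E\equiv h\,\partial_zE$, and~\eqref{regular} forces $\partial_zE=0$ on
$O$. Unique continuation gives $u=0$.
\end{proof}

\begin{Lemma}\label{lem:parallel}
Let $f$ be regular, let $0\neq u\in S$, and let either $w\in S$ or $w=u^*$.
Suppose that, on some non-empty open subset of $\Gamma$, $H\wedge H'=0$ in case
{\rm(C)}, or $E\times E'=0$ in case {\rm(D)}. Then $w$ is a constant multiple
of $u$.
\end{Lemma}

\begin{proof}
\emph{Case} (C). By unique continuation we may pass to a ball $O$ on which
$H\neq0$. There $H'=\rho H$ for a smooth complex function $\rho$. Write
$\rho_j=e_j\cdot\nabla_\Gamma\rho$. Taking $\curl_\Gamma$ we find
\[
k(E_n'-\rho E_n)=i\,\nabla_\Gamma\rho\wedge H=i(\rho_1H_2-\rho_2H_1).
\]
Let $\eta$ be supported in $O$. By~\eqref{symC}, up to an operator of order
$-1$,
\[
\dot H'_T-\rho\dot H_T\equiv(P\rho-\rho P)\dv_\Gamma(\eta H)
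+P(\eta\,H\cdot\nabla_\Gamma\rho)+P'\big(\eta(E_n'-\rho E_n)\big)
\quad\text{on }O.
\]
The commutator has order $-1$ and symbol
$-i(\nabla_\Gamma\rho\cdot\partial_\xi)(-ie_1)=-\rho_2e_2/|\xi|$. The
right-hand side therefore has order $0$ and symbol
\[
-i\rho_2H_1e_2-i(\rho_1H_1+\rho_2H_2)e_1-i(\rho_1H_2-\rho_2H_1)e_2
=-i(\rho_1H+\rho_2H_2e_1).
\]
Since $H\times H'=0$ on $O$, we have there
\[
\delta(H\wedge H')=H\wedge(\dot H'-\rho\dot H)
+h\,H\wedge(\partial_zH'-\rho\,\partial_zH).
\]
The symbol of this operator is $i\rho_2H_2^2$ plus a term independent of
$\xi$, and it vanishes by~\eqref{regular}. As $\rho_2H_2^2$ is odd in $\xi$, it
vanishes separately. Thus $(e\cdot\nabla_\Gamma\rho)(e\cdot H)^2=0$ for all
real tangent vectors $e$. The second factor is a non-zero polynomial in $e$, so
$\rho$ is constant on $O$. Unique continuation gives $w=\rho u$.

\emph{Case} (D). By Lemma~\ref{lem:nonzero} we may pass to a ball $O$ on which
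$E_n\neq0$, $E_T\neq0$ and $E'=\rho E$. For $\eta$ supported in $O$, up to a
smoothing operator,
\[
\delta(E\times E')\equiv E\times(T\rho-\rho T)(\eta E)
+h\,E\times(\partial_zE'-\rho\,\partial_zE)\quad\text{on }O.
\]
This operator has order $0$. The symbol of the commutator is obtained by
applying $-i\nabla_\Gamma\rho\cdot\partial_\xi$ to~\eqref{symD}. The part of
the total symbol that is odd in $\xi$ is $-ic\,E\times G$, where
\[
G=(E\cdot\nabla_\Gamma\rho)\,e_1+\rho_2E_1e_2-\rho_1E_nn.
\]
So $G$ is a multiple of $E$, and its normal component shows that
$G=-\rho_1E$. In particular $E\cdot\nabla_\Gamma\rho=-\rho_1E_1$ for every
direction $e_1$. Adding this identity for two orthogonal directions gives
$E\cdot\nabla_\Gamma\rho=0$. Then $\rho_1E_1=0$ for every $e_1$, and $\rho$ is
constant because $E_T\neq0$.

Put $F=E'-\rho E$. What remains of the symbol says that
$E\times\partial_zF=0$ on $O$. Since $F=0$ on $O$, we also have
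$\partial_zF=n_z\partial_nF$ and $n\cdot\partial_nF=\dv F=0$. A tangential
multiple of $E$ is zero, so $\partial_nF=0$. Unique continuation again gives
$w=\rho u$.
\end{proof}

\subsection{Independence of the coupling integrals}

Since $B(u,u)$ is real, $\re B(u,w)$ vanishes whenever $w\in i\RR u$. For a
regular profile there is no other dependence.

\begin{Theorem}[Transversality]\label{thm:trans}
Let $f$ be regular, let $u,w\in S$ with $u\neq0$, and suppose that
$\re B(u,w)=0$ on $\Gamma$.
\begin{itemize}
\item[\rm(i)] If $2\alpha\notin\Lambda^*$, then $w\in i\RR u$.
\item[\rm(ii)] If $u^*=u$ and $w^*=w$, then $w=0$.
\end{itemize}
\end{Theorem}

\begin{proof}
Let $V$ be the trace of $\nabla u$ in (H), of $H$ in (C), and of $E$ in (D).
Define $V'$ from $w$ in the same way. We first show that
\begin{equation}\label{quad}
\re\big\{(\zeta\cdot V)(\zeta\cdot\bar V')\big\}=0\quad
\text{on $\Gamma$, for all }\zeta\in\RR^{d+1}.
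\end{equation}
By~\eqref{delta} and Lemma~\ref{lem:symbols}, applied to $u,w,u^*,w^*$, the
operator $\delta\re B(u,w)$ has order $1$ and symbol
\[
2|\xi|\re(V_1\bar V_1'),\qquad
2|\xi|\re(E_n\bar E_n'-H_1\bar H_1'),\qquad
2c|\xi|\re(E_1\bar E_1'-\eps_1^{-1}E_n\bar E_n')
\]
in the three cases. To check the last of these, write
$B=E\cdot\bar E'+(\eps_1^{-1}-1)E_n\bar E_n'$ and put
$I=E_1\bar E_n'+E_n\bar E_1'$. By~\eqref{symD} and~\eqref{symEn}, the symbols
of $\delta(E\cdot\bar E')$ and $\delta(E_n\bar E_n')$ are
\begin{equation}\label{twosym}
2c|\xi|\,\{E_1\bar E_1'-E_n\bar E_n'+iI\}\quad\text{and}\quad
|\xi|\,\{-2cE_n\bar E_n'+i(c-1)I\}.
\end{equation}
The terms containing $I$ cancel because $(\eps_1^{-1}-1)(c-1)=-2c$.

The symbol of $\delta\re B$ vanishes, since $f$ is regular. In (H), where $V$
and $V'$ are tangential, this is~\eqref{quad}. It implies
$\re(V\cdot\bar V')=0$, and then $\re B=0$ gives
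\begin{equation}\label{uw}
\re(u\bar w)=0\quad\text{on }\Gamma.
\end{equation}
In (C) and (D) we learn that $\re(V_1\bar V_1')$ has the same value $\theta$
for all directions $e_1$, namely $\re(E_n\bar E_n')$ in (C) and
$\eps_1^{-1}\re(E_n\bar E_n')$ in (D). Then $\re B=\theta-2\theta$ in (C) and
$\re B=2\theta+\theta$ in (D), so $\theta=0$. This proves~\eqref{quad} in (C).
In (D) we use regularity once more, with $Q=\re(E_n\bar E_n')=0$.
By~\eqref{twosym} the symbol of $\delta Q$ is $i(c-1)|\xi|\re I$. Hence
$\re I=0$, which completes the proof of~\eqref{quad}.

(ii) In (H), equation~\eqref{uw} says that $uw=0$ on $\Gamma$. In (C) and (D)
the vectors $V,V'$ are both imaginary or both real, so~\eqref{quad} shows that
$V'=0$ wherever $V\neq0$. Unique continuation, or Lemma~\ref{lem:nonzero} in
case (D), gives $w=0$.

(i) Here $u^*$ is not a multiple of $u$, since their wave-vectors differ modulo
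$\Lambda^*$. In (H) it follows that the current
$j=\im(\bar u\nabla_\Gamma u)$ is non-zero on some ball $O$. Otherwise $u$
would have constant phase on an open piece of $\Gamma$, and hence everywhere.
On $O$ we have $u\neq0$, and~\eqref{uw} gives $w=i\rho u$ with $\rho$ real.
Equation~\eqref{quad} becomes
$(\zeta\cdot j)(\zeta\cdot\nabla_\Gamma\rho)=0$ for all $\zeta$. Thus $\rho$ is
constant, and $w=i\rho u$ everywhere.

In (C) and (D), Lemma~\ref{lem:parallel} applied to $u$ and $u^*$ shows that
$V$ and $\bar V$ are linearly independent on some ball $O$. We
read~\eqref{quad} as the polynomial identity
\[
(\zeta\cdot V)(\zeta\cdot\bar V')=-(\zeta\cdot\bar V)(\zeta\cdot V').
\]
On $O$ the linear form $\zeta\cdot V$ does not divide $\zeta\cdot\bar V$, so it
divides $\zeta\cdot V'$. Thus $V'$ is parallel to $V$, and
Lemma~\ref{lem:parallel} gives $w=\rho u$ with $\rho$ constant.
By~\eqref{quad}, $\re\rho=0$.
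\end{proof}

\subsection{Uniqueness at all frequencies and angles}

We say that a mode has $N$ \emph{silent channels} if at least $N/\nu$ of its
non-evanescent orders are absent. Every propagating order supplies $\nu$ silent
channels.

\begin{Theorem}[Codimension of the profiles that support a mode]
\label{thm:codim}
Let $N\geq0$ be a multiple of $\nu$.
\begin{itemize}
\item[\rm(i)] The profiles that have a mode with $N$ silent channels, for some
$(k,\alpha)$ with $2\alpha\notin\Lambda^*$, form a set of codimension at least
$2N-d$.
\item[\rm(ii)] The profiles that have a mode, for some $(k,\alpha)$ with
$2\alpha\in\Lambda^*$ and at least $N/\nu$ propagating orders, form a set of
codimension at least $N$.
\end{itemize}
Both bounds increase by one if $(k,\alpha)$ is required to be a Wood anomaly.
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:regular} we may consider regular profiles only, and we may
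work in a single chart.

(i) Fix a set $J_0\subset J$ of $N/\nu$ orders that are to be absent, and the
set $U\subset J$ of grazing orders. The pairs $(k,\alpha)$ for which the
grazing orders in $J$ are exactly those of $U$ form a semialgebraic set. If $U$
is empty, this is an open set $\Sigma$ of dimension $d+1$. Otherwise it is a
finite union of smooth manifolds $\Sigma$ of dimension at most $d$. On each
$\Sigma$ the functions $\gamma_m$, $m\in J$, are smooth. The outgoing Cauchy
data that vanish on $J_0$ therefore form a smooth complex vector bundle of rank
$M-N$ over $\Sigma$. If $M=N$ there is no mode to consider. Otherwise, cover
the projectivized bundle by countably many open sets $Y$ on which the line
$y\in Y$ has a smooth generator $o(y)\in\CC^{2M}$. Then
\[
\dim Y=\dim\Sigma+2(M-N-1).
\]
Let $(k,\alpha)$ be the base point of $y$, let $a(y)$ be the impedance
data~\eqref{imped} of $o(y)$, and put
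\begin{equation}\label{Phi}
\Phi(f,y)=\mathsf C\,u\big(f,k,\alpha;a(y)\big)-o(y).
\end{equation}
Each mode under consideration gives a zero of one of these countably many maps.

At such a zero, $u\neq0$ and $\delta\Phi=\mathsf C\dot u$. The vector
$\mathsf C\dot u$ determines the real linear functional
\[
S\ni w\longmapsto\im\langle\dot u,w\rangle
=\frac{\mu}{|\TT|}\int_\TT h\,\re B(u,w)\,dx,
\]
because the orders outside $J$ do not contribute to the flux. By
Theorem~\ref{thm:trans}(i), the common null space of these functionals, as $h$
ranges over $\PP$, is $i\RR u$. Hence $\delta\Phi$ has real rank at least
$2M-1$. Lemma~\ref{lem:proj} now gives codimension at least
$2M-1-\dim Y=2N+1-\dim\Sigma$, as claimed.

(ii) There are countably many such $\alpha$. Fix one, and use a chart with
$\alpha_0=\alpha$. Time reversal permutes the orders in $J$, and acts as an
antilinear involution on $S$ and on the Cauchy data. Let $\Sigma$ be either a
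single Wood frequency or an open interval of values of $k$ free of Wood
frequencies. Take $J_0$ to be the set of all propagating orders. Increasing $N$
if necessary, we may assume that $N=\nu\,\#J_0$.

The bundle defined in (i) is now invariant under time reversal, since
$i\gamma_m$ is real outside $J_0$. If $u$ is a mode, then so is $u^*$, and one
of $u+u^*$ and $i(u-u^*)$ is a mode fixed by time reversal. We may therefore
define $\Phi$ using the real bundle of fixed vectors, for which
$\dim Y=\dim\Sigma+M-N-1$. The fixed elements of $S$ form a real space of
dimension $M$, so Theorem~\ref{thm:trans}(ii) shows that $\delta\Phi$ has rank
at least $M$. The codimension is thus at least $N+1-\dim\Sigma$.
\end{proof}

\begin{Theorem}[Unique solvability throughout the spectrum]\label{thm:main}
\leavevmode
\begin{itemize}
\item[\rm(a)] In cases {\rm(C)} and {\rm(D)}, for all profiles outside a set of
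codimension at least two, the scattering problem is uniquely solvable for every
$k>0$ and every $|\alpha|<k$.
\item[\rm(b)] In case {\rm(H)} with $d=1$, the same is true outside a set of
codimension at least one.
\item[\rm(c)] In case {\rm(H)} with $d=2$, for all profiles outside a set of
codimension at least one, the scattering problem is uniquely solvable for all
but finitely many pairs $(k,\alpha)$ with $|\alpha|<k$. At each exceptional
pair, every order other than $m=0$ is evanescent. In particular, no Wood
anomaly is exceptional.
\end{itemize}
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:exist} it suffices to exclude modes. When $|\alpha|<k$ the
order $m=0$ propagates, so Theorem~\ref{thm:codim} applies with $N=\nu$ and
gives codimension at least $\min(2\nu-d,\nu)$. This proves (a) and (b).

For (c), discard the profiles that are not regular, and those that have a mode
of one of the following kinds:
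\begin{itemize}
\item $2\alpha\notin\Lambda^*$, with two silent channels, or with one silent
channel at a Wood anomaly;
\item $2\alpha\in\Lambda^*$, with a propagating or a grazing order.
\end{itemize}
By Theorem~\ref{thm:codim} these sets have codimension at least one. For the
maps~\eqref{Phi} with $J_0=\{0\}$ and $U=\emptyset$ we have $\dim Y=2M-1$,
which equals the bound on the rank. Discard also the sets that the second part
of Lemma~\ref{lem:proj} associates with these maps.

Let $f$ be one of the remaining profiles. At an exceptional pair all orders
$m\neq0$ are evanescent. The disc of radius $k$ about $-\alpha$ then contains
just one point of $\Lambda^*$, so $k$ is bounded in terms of $\Lambda$. Suppose
that there are infinitely many exceptional pairs. Choose distinct ones
$(k_j,\alpha_j)$ converging to some $(k,\alpha)$, with modes $u_j$.

We claim that $k>0$. Normalize $u_j$ in $L^2(\Omega)$, where $\Omega$ is a
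period of the region $f<z<b$. Green's identity gives
\[
\int_\Omega|\nabla u_j|^2
=k_j^2-|\TT|\sum_{m\neq0}|\gamma_m|\,|p_m(u_j)|^2\leq k_j^2.
\]
If $k_j\to0$, a subsequence of $e^{-i\alpha_j\cdot x}u_j$ converges in
$H^1(\Omega)$ to a non-zero constant. This is impossible, since these functions
have mean zero on $z=b$.

Now take a chart containing $(f,k,\alpha)$, and renormalize so that
$u_j=u(f,k_j,\alpha_j;a_j)$ with $|a_j|=1$. Along a subsequence $a_j$
converges. The relations $q_m=\gamma_mp_m$ and $p_0=0$ pass to the limit, so
the limit is a mode in which the non-evanescent order $m=0$ is absent. By the
choice of $f$, the pair $(k,\alpha)$ is not a Wood anomaly and
$2\alpha\notin\Lambda^*$. The limit mode thus gives a zero of one of the maps
$\Phi(f,\cdot)$ with $J_0=\{0\}$ and $U=\emptyset$, at which $\delta\Phi$ has
rank at least $2M-1$. This zero is isolated, again by the choice of $f$. But
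the $u_j$ give distinct zeros converging to it, a contradiction.
\end{proof}

\section{Non-uniqueness on open sets of sound-hard surfaces}\label{sec:open}

We now show that the exceptions in Theorem~\ref{thm:main}(c) do occur. A
shallow corrugation turns a grazing wave into a surface wave, which in general
leaks into the propagating order. The leakage is one complex number, and the
two components of $\alpha$ can be used to cancel it. In waveguides, related
cancellations near a threshold are achieved by fine tuning of the
wall~\cite{CDN}. The use of a winding number to explain the persistence of a
mode appears in~\cite{Zhen,LZ}.

\begin{Theorem}[Stable failure of uniqueness]\label{thm:open}
Consider case {\rm(H)} with $d=2$, for any lattice $\Lambda$, and let
$\ell\geq1$. Every neighborhood of $0$ in $\PP$ contains a non-empty open set
of profiles each of which has modes at $\ell$ distinct pairs $(k,\alpha)$ with
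$|\alpha|<k$.
\end{Theorem}

\begin{proof}
\emph{Reduction to one complex equation.} Choose a point whose distances to the
points of $\Lambda^*$ are all different. Translate it by an element of
$\Lambda^*$ so that the second nearest lattice point is $0$, and call the
nearest one $m_0$. On a small closed disc $K$ about this point,
\begin{equation}\label{disc}
|\beta-m_0|<|\beta|<|\beta+m|\qquad(\beta\in K,\ m\neq0,-m_0).
\end{equation}
Put $\alpha=\beta-m_0$ and $\sigma=\beta\cdot m_0$, and note that $\sigma>0$.
The orders $0$ and $m_0$ have horizontal wave-vectors $\alpha$ and $\beta$.

For $f=0$ and $k=|\beta|$, the null space in the proof of
Lemma~\ref{lem:chart} is already trivial with $J=\{0,m_0\}$, because an
outgoing evanescent wave cannot satisfy the Neumann condition on a plane.
Shrinking $K$, we may use this $J$ for all small $f$, all $\beta\in K$ and all
$k$ near $|\beta|$. For $m\in J$ write
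\[
u_m(z)=A_m\cos\gamma_mz+A_m'\,\frac{\sin\gamma_mz}{\gamma_m}.
\]
For $f=0$ the space $S$ is given by $A'=0$. For small $f$ it is therefore given
by $A'=ZA$, where the $2\times2$ matrix $Z$ is smooth in $(f,k,\alpha)$ and
vanishes for $f=0$. It is Hermitian because the flux vanishes. We index its
entries by the wave-vectors $\alpha,\beta$, and let $u^\alpha,u^\beta$ be the
fields whose vectors $A$ are the corresponding unit vectors.

Let $k^2=|\beta|^2-\kappa^2$ with $\kappa>0$. The field $u^\beta$ is a mode if
$Z_{\beta\beta}=-\kappa$ and $Z_{\alpha\beta}=0$. By the implicit function
theorem, the first equation has a unique small real solution
$\kappa(f,\beta)$, which is smooth and vanishes for $f=0$. With $k$ determined
in this way, and $f$ small, we have $|\alpha|<k$. It remains to arrange that
$\kappa>0$ and to find zeros of $\beta\mapsto Z_{\alpha\beta}$.

\medskip\noindent
\emph{Expansion.} For $\beta'\in\{\alpha,\beta\}$, Lemma~\ref{lem:had} gives
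\begin{equation}\label{dZ}
\delta Z_{\beta'\beta}=-\frac1{|\TT|}\int_\TT h\,B(u^\beta,u^{\beta'})\,dx.
\end{equation}
Let $g=\sum\hat g(m)e^{im\cdot x}$ be a real trigonometric polynomial. For
$f=0$ the field $u^{\beta'}$ is even in $z$ and has trace
$e^{i\beta'\cdot x}$. By~\eqref{varH}, its variation in the direction $g$ has
trace
\[
-\sum_\xi\hat g(\xi-\beta')\,
\frac{k^2-\beta'\cdot\xi}{\sqrt{|\xi|^2-k^2}}\;e^{i\xi\cdot x},
\]
where $\xi$ runs over $(\beta+\Lambda^*)\setminus\{\alpha,\beta\}$. We
differentiate~\eqref{dZ} along $f=tg$. The term $g\,\partial_zB$ vanishes at
$t=0$ by evenness, and the two fields contribute equally. Hence
\begin{multline}\label{expand}
Z_{\beta'\beta}(tg)=t\,\hat g(\beta'-\beta)(k^2-\beta\cdot\beta')\\
-t^2\sum_\xi\hat g(\beta'-\xi)\,\hat g(\xi-\beta)\,
\frac{(k^2-\beta'\cdot\xi)(k^2-\beta\cdot\xi)}{\sqrt{|\xi|^2-k^2}}+O(t^3).
\end{multline}
Assume that $\hat g(0)=\hat g(m_0)=0$, and take
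$f_t=tg+2c_0t^2\cos(m_0\cdot x)$ with $c_0\in\RR$. Since $\kappa$ and
$\partial_kZ$ are $O(t)$, replacing $k$ by $|\beta|$ changes $Z$ by $O(t^3)$.
Setting $\xi=\beta+m$ we obtain, uniformly on $K$,
\begin{equation}\label{lead}
\kappa=t^2\sum_m\frac{|\hat g(m)|^2(\beta\cdot m)^2}
{\sqrt{|m|^2+2\beta\cdot m}}+O(t^3),\qquad
Z_{\alpha\beta}=t^2F(\beta)+O(t^3),
\end{equation}
where the sums omit $m=0,-m_0$ and
\[
F=c_0\sigma+\sum_m\hat g(m)\,\hat g(-m_0-m)\,\varphi_m,\qquad
\varphi_m(\beta)=\frac{(\beta\cdot m)(\sigma-\alpha\cdot m)}
{\sqrt{|m|^2+2\beta\cdot m}}.
\]

\medskip\noindent
\emph{Choice of the profile.} Put $\psi_m=\varphi_m+\varphi_{-m_0-m}$ and
$\lambda=|m_0|^2$. Then $\psi_{2m_0}=\sigma\chi(\sigma)$, where
\[
\chi(\sigma)=\frac{2\lambda-\sigma}{\sqrt{\lambda+\sigma}}
-\frac{3(4\sigma-3\lambda)}{\sqrt{9\lambda-6\sigma}}
\]
is analytic and non-constant on $(-\lambda,3\lambda/2)$. By~\eqref{disc} this
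interval contains the values of $\sigma$ on $K$. Choose $\sigma_0$ with
$\chi'(\sigma_0)\neq0$ such that the line $\sigma=\sigma_0$ meets the interior
of $K$, and set $c_0=-\chi(\sigma_0)$.

Let $v\in\Lambda^*$ be linearly independent of $m_0$. Parametrize the line as
$\beta=\beta_0+s\tau$, with $\tau\cdot m_0=0$ and $\tau\cdot v=1$. For large
integers $j$, the function $\psi_{jv}$ continues analytically from $K$, in the
direction of decreasing $s$, as far as
$s=-\frac12j|v|^2-\beta_0\cdot v$. At that point it is unbounded. Indeed, for
$m=jv$ the denominator of $\varphi_m$ vanishes there, the numerator equals
$-\frac12|m|^2(\sigma_0+\frac12|m|^2+m_0\cdot m)\neq0$, and
$\varphi_{-m_0-m}$ remains regular. These singular points are distinct, so the
functions $\psi_{jv}$ are linearly independent on the part of the line interior
to $K$.

Take $\ell+1$ of them. By independence there are points $s_0<\dots<s_\ell$ on
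that part of the line at which their matrix of values is invertible. We can
therefore choose real $c_j$ such that $\sum_jc_j\psi_{jv}$ takes the values
$1,-1,1,\dots$ at these points. Define $g$ by
\[
\hat g(2m_0)=\hat g(-3m_0)=1,\qquad \hat g(jv)=ic_j,\qquad
\hat g(-m_0-jv)=1,
\]
with conjugate values at the opposite frequencies and zero elsewhere. The only
pairs of these frequencies with sum $-m_0$ are $\{2m_0,-3m_0\}$ and
$\{jv,-m_0-jv\}$. Consequently
\[
F=\sigma\big(\chi(\sigma)-\chi(\sigma_0)\big)+i\sum_jc_j\psi_{jv}.
\]

\medskip\noindent
\emph{Conclusion.} Enclose each of the $\ell$ segments between consecutive
points $s_0,\dots,s_\ell$ in a thin rectangle in $K$, with two sides parallel
to the line and two sides through the end points. The function $\re F$ has
strictly opposite signs on the first pair of sides, and $\im F$ has strictly
opposite signs on the second pair. By~\eqref{lead} the same is true of
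$Z_{\alpha\beta}$ for $f=f_t$ and small $t>0$. Moreover $\kappa>0$ on $K$,
because the term $m=2m_0$ in~\eqref{lead} is positive. These strict
inequalities on compact sets persist for all $f$ in a neighborhood of $f_t$.
For each such $f$, the function $Z_{\alpha\beta}$ has winding number $\pm1$
around each rectangle, and so it has a zero in the interior. This gives modes
at $\ell$ distinct values of $\alpha$.
\end{proof}

\appendix
\section{Appendix: Projections of zero sets}\label{app}

The following form of the parametric transversality theorem was used in
Section~\ref{sec:unique}. Here a smooth map is one whose directional
derivatives of all orders exist and are jointly continuous.

\begin{Lemma}\label{lem:proj}
Let $Y$ be a smooth manifold of dimension $s$, and let $\Phi$ be a smooth map
from an open subset of $\PP\times Y$ to a Euclidean space. Let $\mathcal Z$ be
the set of zeros of $\Phi$ at which the derivative $\delta\Phi$ with respect to
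$f$ has real rank at least $r$. Then the projection of $\mathcal Z$ to $\PP$
has codimension at least $r-s$. If $r=s$, then for all $f$ outside a set of
codimension at least one, every $y$ with $(f,y)\in\mathcal Z$ is an isolated
zero of $\Phi(f,\cdot)$.
\end{Lemma}

\begin{proof}
Trigonometric polynomials are dense in $\PP$. At a point of $\mathcal Z$ we can
therefore choose $r$ components $\Psi$ of $\Phi$, and $r$ trigonometric
polynomials, such that the Jacobian of $\Psi$ in these directions is non-zero.
It stays non-zero on an open neighborhood of the point. Inside this
neighborhood choose a smaller one of the form $X\times K$, with $X$ closed and
$K$ compact. Countably many such sets cover $\mathcal Z$, and the projection of
$\{\Psi=0\}\cap(X\times K)$ to $\PP$ is closed.

Let $\PP_L$ contain the chosen polynomials, and let $f\in\PP$. Within the open
neighborhood, the zeros of $\Psi$ in $(f+\PP_L)\times Y$ form a smooth manifold
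of dimension $\dim\PP_L+s-r$. Projection does not increase Hausdorff dimension,
so~\eqref{codim} holds with $r-s$ in place of $r$.

Now let $r=s$, and consider the zeros of $\Psi$ in $X\times K$ at which
$\partial_y\Psi$ is singular. Their projection to $\PP$ is again closed. In
each slice they are critical points of the projection of the manifold just
described to $f+\PP_L$. The image under a $C^\infty$ map of the set where its
rank is at most $q$ has Hausdorff dimension at most
$q$~\cite[3.4.3]{Federer}. These zeros therefore project to a set of
codimension at least one. Every other zero of $\Psi(f,\cdot)$ in $K$ is
isolated, by the inverse function theorem.
\end{proof}

\end{document}
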